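\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\crefname{claim}{Claim}{Claims}
\numberwithin{equation}{section}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\Bb}{\mathscr{B}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Minors}{\mathsf{Minors}}
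\newcommand{\td}{\mathsf{td}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\spr}{\mathsf{spread}}
\newcommand{\dist}{\mathsf{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Low treedepth colorings of ball graphs and their transductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\chi_p(G)$ be the least number of colors in a coloring of $G$ where any $q\leq p$ color classes induce a graph of treedepth at most $q$. Call a family of balls $t$-thin if no point lies in the interiors of more than $t$ of them. We show that:
\begin{itemize}
\item in every fixed dimension $D$, intersection graphs of $t$-thin families of balls have $\chi_p=\Oh(p^{2t})$, and this is tight whenever $D\geq t+1$;
\item the upper bound extends to all weakly sparse first-order transductions of these graphs, and $k$-planar graphs have $\chi_p=\Theta(p^2)$ for every fixed $k$; and
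\item graphs of treewidth at most $2t+1$ are not transducible from intersection graphs of $t$-thin families of balls, whatever the dimension.
\end{itemize}
To our knowledge, the best published upper bound for ball graphs was exponential in $p$. The proof has two main ingredients:
\begin{itemize}
\item A greedy coloring that repeats few colors on every vertex set with a short description.
\item A decomposition that bounds the treedepth of a connected subgraph in terms of the sizes of such sets found inside it.
\end{itemize}
\end{abstract}

\section{Introduction}

\emph{Low treedepth colorings} split a sparse graph into parts so that any few parts together form a very simple graph. A vertex coloring of $G$ is a \emph{$p$-treedepth coloring} if for every $q\leq p$, any $q$ color classes induce a subgraph of treedepth at most $q$. The least number of colors in such a coloring is denoted by $\chi_p(G)$, and $\chi_p(\Cc)$ is its supremum over a graph class $\Cc$. These numbers were introduced by Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO06}, who proved that their finiteness characterizes classes of bounded expansion~\cite{NO08}. Many algorithms on such classes iterate over all $p$-tuples of colors, so the growth of $\chi_p(\Cc)$ with $p$ directly affects their running time.

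Upper bounds are usually obtained through the stronger notion of a \emph{$p$-centered coloring}, in which every connected subgraph that receives at most $p$ colors has a color appearing exactly once. Answering a question of Dvo\v{r}\'ak, Pilipczuk and Siebertz~\cite{PS21} showed that polynomially many colors suffice in every proper minor-closed class. D\k{e}bski, Felsner, Micek, and Schr\"oder~\cite{DFMS21} gave the bounds $\Oh(p^3\log p)$ for planar graphs and $\Oh(p)$ for graphs of bounded degree. Recently, Hodor, La, Micek, and Rambaud~\cite{HLMR26} determined the number of colors for every proper minor-closed class up to a factor of $\Oh(p)$. On the negative side, Dubois, Joret, Perarnau, Pilipczuk, and Pitois~\cite{DJPPP20} constructed a class with strongly sublinear separators that requires superpolynomially many colors in $p$-centered colorings.

Much less is known about geometric classes. A family of closed balls in $\R^D$ is \emph{$t$-thin} if every point lies in the interiors of at most $t$ of them. Let $\Bb_{D,t}$ be the class of intersection graphs of such families. For $t=1$ these are the contact graphs of sphere packings, the standard analogue of planar graphs in higher dimensions~\cite{MTTV97}. Already $\Bb_{3,1}$ has unbounded degree and excludes no minor, so the results above do not apply. Dvo\v{r}\'ak, Pek\'arek, Ueckerdt, and Yuditsky~\cite{DPUY22} proved that the weak coloring numbers of $\Bb_{D,t}$ grow polynomially. Combined with a theorem of Zhu~\cite{Zhu09}, this gives $\chi_p(\Bb_{D,t})\leq 2^{\Oh(p)}$, and we know of no better bound in the literature.

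\paragraph*{Our results.} We prove that the growth is polynomial, and we find the best exponent that is valid in all dimensions. Throughout the paper, hidden constants may depend on the class but not on $p$.

\begin{restatable}{theorem}{mainBalls}\label{thm:balls}
For all positive integers $D$ and $t$, we have $\chi_p(\Bb_{D,t})=\Oh(p^{2t})$. If $D\geq t+1$, then $\chi_p(\Bb_{D,t})=\Theta(p^{2t})$.
\end{restatable}

In particular, the answer for sphere packings is $\Theta(p^2)$ in every dimension $D\geq 2$. In fact, we prove the upper bound for all congested shallow minors of ball graphs (\cref{thm:minors}). By a theorem of Gajarsk\'y, G{\l}adkowski, Jedelsk\'y, Pilipczuk, and Toru\'nczyk~\cite{GGJPT25}, this covers, up to a bounded number of vertices, all sparse graphs that first-order logic can define in ball graphs.

\begin{restatable}{theorem}{mainTrans}\label{thm:trans}
If a weakly sparse graph class $\Dd$ is transducible from $\Bb_{D,t}$, then $\chi_p(\Dd)=\Oh(p^{2t})$.
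\end{restatable}

Next, recall that a graph is \emph{$k$-planar} if it can be drawn in the plane with at most $k$ crossings on each edge. For fixed $k$, Dujmovi\'c, Morin, and Wood~\cite{DMW23} obtained the bound $\Oh(p^3\log p)$ from product structure. We get the exact order of growth.

\begin{restatable}{theorem}{mainKPlanar}\label{thm:kplanar}
For every positive integer $k$, the class $\mathscr{P}_k$ of $k$-planar graphs satisfies $\chi_p(\mathscr{P}_k)=\Theta(p^2)$.
\end{restatable}

Finally, in~\cite{GGJPT25} the growth of the weak coloring numbers is used to rule out transductions. For ball graphs, that growth depends on the dimension, as grids already show~\cite{MU26}. Using $\chi_p$ in the same role gives a separation that holds in all dimensions.

\begin{restatable}{theorem}{mainHier}\label{thm:hier}
For all positive integers $D$ and $t$, neither $\Bb_{t+2,t+1}$ nor the class of graphs of treewidth at most $2t+1$ is transducible from $\Bb_{D,t}$.
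\end{restatable}

Several steps of the proof build on known ideas. Processing balls from largest to smallest and counting jumps between scales comes from~\cite{DPUY22} and from Nederlof, Pilipczuk, and W\k{e}grzycki~\cite{NPW23}. Our \cref{cl:open,cl:reach} adapt the argument of~\cite{NPW23} that two huge nearby discs leave no room for discs of intermediate size. The principle that sets with short descriptions can be given almost distinct colors underlies the bounded-degree result of~\cite{DFMS21}; we implement it with a potential function in the style of Erd\H{o}s and Selfridge~\cite{ES73}. The pigeonhole argument for the lower bounds follows those used for bounded treewidth in~\cite{DFMS21,GKRSS18}.

We do not determine the exponent in \cref{thm:balls} when $D\leq t$. Also, our bounds do not hold for $p$-centered colorings, for which planar graphs need $\Omega(p^2\log p)$ colors~\cite{DFMS21}.

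\section{Preliminaries}

\paragraph*{Graphs.} Graphs are finite and simple. A class is \emph{weakly sparse} if its members exclude some fixed complete bipartite graph as a subgraph. The \emph{treedepth} $\td(G)$ is $0$ for the empty graph, is the maximum over the components for a disconnected graph, and is $1+\min_v\td(G-v)$ for a connected graph. It is monotone under subgraphs, it satisfies $\td(G)\leq |X|+\td(G-X)$, and it equals $r$ for the complete binary tree with $r$ levels. A coloring $\phi$ is a $p$-treedepth coloring if and only if $\td(K)\leq|\phi(V(K))|$ for every connected subgraph $K$ that receives at most $p$ colors. For a vertex set $X$, we write $\rep(X)\coloneqq |X|-|\phi(X)|$ for the number of repetitions of colors on $X$.

\paragraph*{Congested shallow minors and bounded expansion.} A \emph{$k$-model} of a graph $G$ in a graph $H$ assigns to each $v\in V(G)$ a set $\eta(v)\subseteq V(H)$ so that:
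\begin{itemize}
\item $\eta(v)$ induces a connected graph of radius at most $k$;
\item if $uv\in E(G)$, then $\eta(u)$ and $\eta(v)$ intersect or are joined by an edge; and
\item no vertex of $H$ lies in more than $k$ of these sets.
\end{itemize}
We write $\Minors^k_k(\Cc)$ for the class of graphs that have a $k$-model in a member of $\Cc$. For bounded expansion, the following characterization can serve as the definition. Such classes are weakly sparse.

\begin{theorem}[\cite{NO08}]\label{thm:be}
A class $\Cc$ has bounded expansion if and only if $\chi_p(\Cc)$ is finite for every $p$.
\end{theorem}

\paragraph*{Balls.} Balls are closed and have positive radii. A \emph{dyadic cube} of side $2^j$, where $j\in\Z$, is a set of the form $2^j(a+[0,1)^D)$ with $a\in\Z^D$. Any two dyadic cubes are nested or disjoint. By Koebe's theorem~\cite{Koebe36}, $\Bb_{2,1}$ is exactly the class of planar graphs.

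\paragraph*{Transductions.} A \emph{transduction} is given by a first-order formula $\psi(x,y)$ that may use adjacency and finitely many unary predicates. To apply it to a graph, we interpret the predicates arbitrarily, replace the edge relation by the symmetric relation that $\psi$ defines, and pass to an arbitrary induced subgraph. A class $\Dd$ is \emph{transducible} from $\Cc$ if a single transduction can produce every member of $\Dd$ from a member of $\Cc$. Let $\Cc^\circ$ consist of the graphs of $\Cc$, each extended by one new vertex adjacent to all others. We need only one fact about transductions.

\begin{theorem}[{\cite[Theorem 3.1]{GGJPT25}}]\label{thm:ggjpt}
If $\Cc$ has bounded expansion, then every weakly sparse class transducible from $\Cc$ is contained in $\Minors^k_k(\Cc^\circ)$ for some $k$.
\end{theorem}

\section{Colorings and congested minors}

This section is devoted to the following statement, from which all our upper bounds follow.

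\begin{theorem}\label{thm:minors}
For all positive integers $D,t,k$, we have $\chi_p(\Minors^k_k(\Bb_{D,t}))=\Oh(p^{2t})$.
\end{theorem}

Let us first explain the plan. We do not look for a unique color in a connected subgraph $K$. Instead, we take $K$ apart and compare the number of deleted vertices with the number of colors. If $K$ contains a ball that is large relative to $K$, then we delete it; the coloring will give distinct colors to all balls deleted in this way. Otherwise, we delete a separator. We have no control over the colors on the separator, but Menger's theorem provides many long paths of small balls, and these will supply enough new colors to pay for it.

The coloring is provided by a general lemma. Let $V$ be a finite set ordered by $\prec$. A \emph{weighting} assigns a number $\mu(v,u)\geq 0$ to each pair $u\prec v$ so that $\sum_{u\prec v}\mu(v,u)\leq 1$ for every $v$. For $X=\{x_1\prec\dots\prec x_s\}$, put
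\[\mu(X)\coloneqq\prod_{a=1}^{s-1}\mu(x_{a+1},x_a).\]
One may think of $-\log\mu(X)$ as the length of a description of $X$, given its last element.

\begin{lemma}\label{lem:coloring}
For every weighting $\mu$ and positive integer $M$, there is a coloring $\phi$ of $V$ with $M$ colors such that every nonempty $X\subseteq V$ satisfies
\[(M/|X|)^{\rep(X)}\cdot\mu(X)\leq 4^{|X|}.\]
\end{lemma}
\begin{proof}
For a colored set $X=\{x_1\prec\dots\prec x_s\}$, let $f(X)$ be $4^{-s}\mu(X)$ multiplied by $M/a$ for each index $a$ such that $\phi(x_a)\in\phi(\{x_1,\dots,x_{a-1}\})$. It suffices to ensure that $f(X)\leq 1$. Let $\Phi(v)$ be the sum of $f(X)$ over all sets $X$ with last element $v$. This value does not depend on the colors of later elements, so we color the elements in order and maintain $\Phi\leq 1$.

Give $v$ a uniformly random color. If $Y$ has last element $u\prec v$, then
\[\mathbb{E}\,f(Y\cup\{v\})\leq f(Y)\cdot\frac{\mu(v,u)}{4}\cdot\left(1+\frac{|Y|}{M}\cdot\frac{M}{|Y|+1}\right)\leq\frac{f(Y)\mu(v,u)}{2}.\]
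Hence $\mathbb{E}\,\Phi(v)\leq\frac14+\frac12\sum_{u\prec v}\mu(v,u)\Phi(u)\leq 1$, and some color for $v$ achieves $\Phi(v)\leq1$.
\end{proof}

For the rest of this section, fix a $t$-thin family $\Ff$ of balls in $\R^D$, a graph $G$, and a $k$-model $\eta$ of $G$ in the intersection graph of $\Ff$. Constants hidden in $\Oh(\cdot)$ depend only on $D$, $t$, and $k$.

\paragraph*{Objects and levels.} The \emph{level} of a ball $b$ of radius $r$ is $\ell(b)\coloneqq\lfloor\log_2 r\rfloor$. The \emph{object} $U(v)$ of a vertex $v\in V(G)$ is the union of the balls in $\eta(v)$. Objects are connected, and objects of adjacent vertices intersect. For a subgraph $K$, let $U(K)$ be the union of its objects, and let the \emph{extent} $\ext(K)$ be the diameter of $U(K)$. The \emph{level} $\ell(v)$ is the least integer such that $U(v)$ has diameter at most $2^{\ell(v)}$. Let $b(v)$ be a largest ball in $\eta(v)$, and call its center $c(v)$ the \emph{center} of $v$. The radius of $b(v)$ lies between $2^{\ell(v)}/(8k+4)$ and $2^{\ell(v)}$.

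\begin{lemma}\label{lem:volume}
Let $x\in\R^D$, $j\in\Z$, and $h\in\N$. Only $\Oh(2^{Dh})$ balls $b\in\Ff$ satisfy $\ell(b)\geq j-h$ and $\dist(x,b)\leq 2^j$. Only $\Oh(2^{Dh})$ vertices $v$ satisfy $\ell(v)\geq j-h$ and $|c(v)-x|\leq 2^j$.
\end{lemma}
\begin{proof}
Each such ball contains a ball of radius $2^{j-h}$ lying within distance $3\cdot2^j$ of $x$. These smaller balls form a $t$-thin family, so the first bound follows by comparing volumes. The second follows because each ball equals $b(v)$ for at most $k$ vertices $v$.
\end{proof}

\paragraph*{Walks and clusters.} For $x\in\R^D$, let $\Gamma_x$ be the digraph on $\Z$ with the following arcs: a \emph{unit arc} $j\to j+1$ for every $j$, and an arc $j\to\ell(b)$ for every $b\in\Ff$ with $\dist(x,b)\leq 2^j$ and $\ell(b)>j$. We refer to its vertices as levels. The number of arcs of a walk $W$ is denoted by $|W|$.

For a vertex set $S$, let $N_j(S)$ be the number of dyadic cubes of side $2^j$ that contain the center of a vertex of $S$. If all vertices of $S$ have the same level $\ell$ and $i\geq\ell$, put
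\[\spr_i(S)\coloneqq\sum_{j=\ell}^{i}N_j(S).\]

\begin{definition}
Let $W$ be a walk in $\Gamma_z$. A nonempty set $S$ of vertices of a common level $\ell$ is a \emph{cluster along $W$} if for some integer $i\geq\ell$, called the \emph{scale} of $S$, we have:
\begin{itemize}
\item $|c(v)-z|\leq 2^i$ for all $v\in S$;
\item $\spr_i(S)\leq\lambda|S|$, which implies $i-\ell\leq\lambda|S|$; and
\item $W$ visits a level that differs from $i$ by at most $\lambda$.
\end{itemize}
\end{definition}

Here $\lambda=\Oh(1)$ is an integer chosen so that \cref{lem:witness} below holds. We can now state the two key lemmas. The first says that treedepth is witnessed by clusters, and the second that clusters have short descriptions.

\begin{lemma}\label{lem:witness}
For a sufficiently large $\lambda=\Oh(1)$ the following holds. For every nonempty connected subgraph $K$ of $G$, there are a point $z$, a walk $W$ in $\Gamma_z$, and sets $A,B,T\subseteq V(K)$ such that:
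\begin{itemize}
\item $T$ is a disjoint union of clusters along $W$, and $|W|=\Oh(|T|)$;
\item $\{v\}$ is a cluster along $W$ for each $v\in A$;
\item $B$ is disjoint from $A$ and is a disjoint union of clusters along $W$, each of size at least $8$; and
\item $\td(K)\leq|A|+|B|/2$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:weights}
For every positive integer $L$, there are an order on $V(G)$ and a weighting $\mu$ with the following properties. Let $W$ be a walk in some $\Gamma_z$ and let $X$ be a disjoint union of $m+1$ clusters along $W$. Then:
\begin{enumerate}
\item[(a)] $\mu(X)\geq 2^{-\Oh(|X|+|W|)}$; and
\item[(b)] if $2|W|<L$ and $m\leq L$, then $\mu(X)\geq 2^{-\Oh(|X|)}\cdot\left(\frac{m}{2L^{2t}}\right)^m$, where the last factor is $1$ for $m=0$.
\end{enumerate}
The hidden constants do not depend on $L$.
\end{lemma}

We first show how these lemmas imply the theorem.

\begin{proof}[Proof of \cref{thm:minors} using \cref{lem:witness,lem:weights}]
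Let $C=\Oh(1)$ be a positive integer such that $|W|\leq C|T|$ in \cref{lem:witness}. Put
\[L\coloneqq 4Cp\qquad\textrm{and}\qquad M\coloneqq\kappa L^{2t},\]
where $\kappa\geq16$ is a large integer depending only on $D,t,k$. No hidden constant below depends on $\kappa$, so any inequality of the form $\kappa\leq\Oh(1)$ is a contradiction. Take $\mu$ from \cref{lem:weights} and $\phi$ from \cref{lem:coloring}. Let $K$ be a nonempty connected subgraph receiving at most $p$ colors, and let $W,A,B,T$ be given by \cref{lem:witness}. We show that $K$ receives at least $|A|+|B|/2$ colors.

\begin{claim}\label{cl:small}
We have $|T|<2p$, $2|W|<L$, and $|B|<2p$.
\end{claim}
\begin{claimproof}
Suppose that $X\subseteq V(K)$ is a disjoint union of clusters along $W$ with $|X|\geq 2p$ and $|W|\leq C|X|$. By \cref{lem:weights}(a), $\mu(X)\geq2^{-\Oh(|X|)}$. The ordered set $X$ contains at least $|X|/4p$ disjoint blocks of $2p$ consecutive elements. All weights are at most $1$, so some block $Y$ has $\mu(Y)\geq 2^{-\Oh(p)}$. As $\rep(Y)\geq p$, \cref{lem:coloring} gives $(M/2p)^p\leq 2^{\Oh(p)}$. Thus $\kappa\leq\Oh(1)$, a contradiction.

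Taking $X=T$ shows that $|T|<2p$, so $|W|<2Cp=L/2$. If $|B|\geq2p$, then $|W|\leq C|B|$ and we may take $X=B$.
\end{claimproof}

By \cref{lem:coloring} and \cref{lem:weights}(b), every disjoint union $X$ of $m+1$ clusters along $W$, where $m\leq L$, now satisfies
\begin{equation}\label{eq:key}
\left(\frac{M}{|X|}\right)^{\rep(X)}\leq 2^{\Oh(|X|)}\cdot\left(\frac{2L^{2t}}{m}\right)^m.
\end{equation}
We apply this inequality three times.

\begin{claim}\label{cl:A}
The vertices of $A$ have pairwise distinct colors.
\end{claim}
\begin{claimproof}
If two of them share a color, then \eqref{eq:key} applied to this pair gives $M\leq\Oh(L^{2t})$.
\end{claimproof}

\begin{claim}\label{cl:AB}
For each cluster $S$ forming $B$, we have $|\phi(S)\cap\phi(A)|\leq|S|/4$.
\end{claim}
\begin{claimproof}
Let $s\coloneqq|S|$ and $m\coloneqq|\phi(S)\cap\phi(A)|$, and suppose $m>s/4$. Let $X$ consist of $S$ and the $m$ vertices of $A$ with colors in $\phi(S)$. Then $m\leq s\leq L$, $|X|\leq2s\leq M$, and $\rep(X)\geq m$. By \eqref{eq:key},
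\[\left(\frac{\kappa}{16}\right)^{s/4}\leq\left(\frac{\kappa m}{4s}\right)^m=\left(\frac{M}{2s}\cdot\frac{m}{2L^{2t}}\right)^m\leq2^{\Oh(s)}.\]
Thus $\kappa\leq\Oh(1)$.
\end{claimproof}

\begin{claim}\label{cl:B}
We have $\rep(B)\leq|B|/4$.
\end{claim}
\begin{claimproof}
Suppose not. The set $B$ consists of at most $|B|/8$ clusters, and $M/|B|\geq\kappa L^{2t-1}$ by \cref{cl:small}. So \eqref{eq:key} gives
\[(\kappa L^{2t-1})^{|B|/4}\leq2^{\Oh(|B|)}\cdot(2L^{2t})^{|B|/8}.\]
Since $(2t-1)/4\geq 2t/8$, we again get $\kappa\leq\Oh(1)$.
\end{claimproof}

By \cref{cl:A,cl:AB,cl:B},
\[|\phi(V(K))|\geq|\phi(A)|+|\phi(B)|-|\phi(A)\cap\phi(B)|\geq|A|+\tfrac34|B|-\tfrac14|B|\geq\td(K).\]
Hence $\phi$ is a $p$-treedepth coloring, and it uses $M=\Oh(p^{2t})$ colors.
\end{proof}

We now turn to the two lemmas, starting with the one that finds the clusters.

\begin{proof}[Proof of \cref{lem:witness}]
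Let $f\colon\R^D\to\R$ be a coordinate or the distance from a fixed point, and let $\alpha<\beta$. A \emph{crossing} of $[\alpha,\beta]$ is a path in $G$ whose first object, and no other, meets $\{f\leq\alpha\}$, and whose last object, and no other, meets $\{f\geq\beta\}$. If $J$ is a connected subgraph and $U(J)$ meets both sets, then $J$ contains a crossing. A crossing has extent at least $\beta-\alpha$. Since objects are connected and consecutive ones intersect, each object of a crossing meets $\{\alpha\leq f\leq\beta\}$.

Our first claim extracts a set of small spread from a long path of small objects.

\begin{claim}\label{cl:fine}
Let $P$ be a path with $\ext(P)\geq2^j$ whose vertices have levels at most $j-3$. Then $P$ contains a set $S$ of vertices of a common level $\ell$ such that $|S|\geq2^{(j-\ell)/4}/12$, and $\spr_i(S)=\Oh(|S|+i-j)$ for all $i\geq j$.
\end{claim}
\begin{claimproof}
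We build a binary tree of subpaths with root $P$, in which each node at depth $a$ has extent at least $\rho_a\coloneqq2^{j-2a}$. A node $Q$ at depth $a$ is a leaf if it has a vertex of level at least $j-2a-2$. Otherwise, choose $y\in U(Q)$ at distance at least $\rho_a$ from another point of $U(Q)$. As the children of $Q$, take crossings in $Q$ of $[0,\rho_a/4]$ and of $[\rho_a/2,3\rho_a/4]$ for the distance from $y$. The objects of $Q$ have diameter at most $\rho_a/8$. So the two children are disjoint, and all their centers lie within $\rho_a$ of $y$. The tree is finite, and the root is not a leaf.

Let $n_a$ be the number of nodes at depth $a$, and fix the least $a$ with $n_{a+1}<\frac32n_a$. Then $a\geq1$, $n_a\geq(3/2)^a$, and $n_0+\dots+n_a\leq3n_a$. Moreover, more than $n_a/4$ nodes at depth $a$ are leaves. Each of them has a vertex of level $j-2a-2$ or $j-2a-1$, because its parent is not a leaf. Choosing one such vertex per leaf and keeping the more frequent level $\ell$, we obtain a set $S$ with
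\[|S|\geq n_a/8\geq(3/2)^{(j-\ell-2)/2}/8\geq2^{(j-\ell)/4}/12.\]

For $\ell\leq h\leq j-2$, let $a'\coloneqq\min(a,\lfloor(j-h)/2\rfloor)$. The centers of each node at depth $a'$ lie in a ball of radius $\Oh(2^h)$, so $N_h(S)=\Oh(n_{a'})$. Each value of $a'$ arises for at most three values of $h$, so these terms sum to $\Oh(n_a)=\Oh(|S|)$. For $h\geq j-1$ we have $N_h(S)=\Oh(1)$, because all centers of $S$ lie in a ball of radius $2^j$.
\end{claimproof}

Next, we find a separator that such sets can pay for.

\begin{claim}\label{cl:cut}
There is a positive integer $\gamma=\Oh(1)$ with the following property. Let $J$ be a connected subgraph with $2^{i-1}<\ext(J)\leq2^i$ whose vertices have levels at most $i-\gamma$. Then there is a nonempty set $X\subseteq V(J)$ such that, whenever $J'$ is a component of $J-X$ or is empty, $V(J)\setminus V(J')$ contains disjoint sets of total size at least $2|X|$. Each of these sets $S$ consists of at least $8$ vertices of a common level and has $\spr_i(S)=\Oh(|S|)$.
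\end{claim}
\begin{claimproof}
Let $\nu(j)$ be the maximum number of disjoint paths in $J$ of extent at least $2^j$. We have $\nu(i-1)\geq1$ and $\nu(j)\leq|V(J)|$. So we may fix $j\leq i-1$ maximizing $\nu(j)2^{2Dj}$. Put $\delta\coloneqq i-j$, and let $\sigma=\Oh(1)$ be a positive integer with $3\sqrt D\,2^{-\sigma}\leq1/8$. By the choice of $j$,
\begin{equation}\label{eq:nu}
\nu(j)\geq2^{2D(\delta-1)}\qquad\textrm{and}\qquad\nu(j-\sigma)\leq2^{2D\sigma}\nu(j).
\end{equation}

Put $\rho\coloneqq2^{j-\sigma}$, and let $Y$ be the set of vertices of $J$ whose objects have diameter at least $\rho$. Then $|Y|\leq\nu(j-\sigma)$. For each coordinate and each $m\in\Z$, take a smallest set that meets all crossings of $[2m\rho,(2m+1)\rho]$ in $J-Y$. By Menger's theorem, its size is the maximum number of disjoint such crossings. For a fixed coordinate, crossings belonging to different $m$ are disjoint, since their objects have diameter less than $\rho$. So these sets have total size at most $\nu(j-\sigma)$ per coordinate. Let $X$ be the union of all of them and of $Y$. By \eqref{eq:nu},
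\[|X|\leq C_1\nu(j),\qquad\textrm{where }C_1\coloneqq(D+1)2^{2D\sigma}.\]
If $J'$ is a component of $J-X$, then each coordinate projection of $U(J')$ is an interval of length less than $3\rho$. Hence $\ext(J')\leq2^{j-3}$, and in particular $X$ is nonempty.

Take $\nu(j)$ disjoint paths in $J$ of extent at least $2^j$. By \cref{lem:volume} and \eqref{eq:nu}, there is an integer $C_2=\Oh(1)$, independent of $\gamma$, such that at most $\nu(j)/2$ vertices of $J$ have level greater than $i-2\delta+C_2$. So at least half of the paths have only vertices of level at most $j-g$, where
\[g\coloneqq\max(\delta-C_2,\ \gamma-\delta)\geq(\gamma-C_2)/2.\]
Consider such a path $P$. Choose a point $y$ so that $U(J')$ lies within $2^{j-3}$ of $y$, and a point $y'\in U(P)$ with $|y'-y|\geq2^{j-1}$. The path $P$ contains a crossing $P'$ of $[0,2^{j-2}]$ for the distance from $y'$. Every object of $P'$ has a point at distance at least $2^{j-2}$ from $y$, so $P'$ is disjoint from $J'$.

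For $\gamma$ large enough, \cref{cl:fine} applies to $P'$ and $j-2$, and it gives a set $S$ with $|S|\geq2^{(g-2)/4}/12\geq\max(8,4C_1)$. As $\delta\leq g+C_2=\Oh(|S|)$, we have $\spr_i(S)=\Oh(|S|)$. We obtain at least $\nu(j)/2$ disjoint sets in this way, of total size at least $2C_1\nu(j)\geq2|X|$.
\end{claimproof}

We now define $A$ and $B$. Start with $K_0\coloneqq K$. Given a nonempty connected graph $K_a$, let $i_a$ be the least integer with $\ext(K_a)\leq2^{i_a}$. If $K_a$ has a vertex $v$ of level greater than $i_a-\gamma$, put $X_a\coloneqq\{v\}$ and add $v$ to $A$. Otherwise, let $X_a$ be given by \cref{cl:cut}. Let $K_{a+1}$ be a component of $K_a-X_a$ of maximum treedepth, or the empty graph if there is none. In the second case, add to $B$ the sets that \cref{cl:cut} provides for $J'=K_{a+1}$.

Everything added in step $a$ lies in $V(K_a)\setminus V(K_{a+1})$, so the added sets are disjoint. Also,
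\[\td(K)\leq\sum_a|X_a|\leq|A|+|B|/2.\]
Let $K_n$ be the last nonempty graph and choose $z\in U(K_n)$. Each set $S$ added in step $a$, including a singleton added to $A$, has its centers within $2^{i_a}$ of $z$ and satisfies $\spr_{i_a}(S)=\Oh(|S|)$. It remains to construct $T$ and a walk $W$ that passes within $\Oh(1)$ of every $i_a$. We use the following observation.

\begin{claim}\label{cl:jump}
If $\dist(z,U(v))\leq2^j$, then $\Gamma_z$ has a walk of length $\Oh(1)$ from $j$ to $\max(j,\ell(v))+6k+3$.
\end{claim}
\begin{claimproof}
There is a path $b_1,\dots,b_s$ in $\eta(v)$ with $s\leq2k+1$, $\dist(z,b_1)\leq2^j$, and $b_s=b(v)$. Suppose we are at a level $j'$ with $\dist(z,b_a)\leq2^{j'}$. We move to $j''\coloneqq\max(j',\ell(b_a))$ using at most one arc, and then follow three unit arcs. If $a<s$, then $\dist(z,b_{a+1})\leq2^{j''}+2^{j''+2}\leq2^{j''+3}$, so we can continue. We end at a level between $\max(j,\ell(b(v)))$ and $\max(j,\ell(v))+6k+3$. Since $\ell(b(v))\geq\ell(v)-\Oh(1)$, a further $\Oh(1)$ unit arcs complete the walk.
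\end{claimproof}

The walk $W$ starts at $j_0\coloneqq i_n$. Suppose it has reached $j_r$. If $i_0\leq j_r+3$, we stop. Otherwise, let $J_r$ be the last graph $K_a$ with $i_a\geq j_r+4$. It contains a crossing $P$ of $[2^{j_r},2^{j_r+1}]$ for the distance from $z$. If $P$ has a vertex of level at least $j_r-2$, let $S_r$ consist of that vertex. Otherwise, let $S_r$ be given by \cref{cl:fine}. Pick $v\in S_r$ and put
\[j_r'\coloneqq\max(j_r+1,\ell(v))\qquad\textrm{and}\qquad j_{r+1}\coloneqq j_r'+6k+3.\]
By \cref{cl:jump}, we can extend $W$ from $j_r$ to $j_{r+1}$ using $\Oh(1)$ arcs.

The objects of $S_r$ lie within $2^{j_r'+1}$ of $z$, and $\spr_{j_r'+1}(S_r)=\Oh(|S_r|)$. So $S_r$ is a cluster along $W$, of scale $j_r'+1$, if $\lambda$ is large enough. The sets $S_r$ are disjoint, because each object of a later set has a point at distance at least $2^{j_{r+1}}$ from $z$. Their union $T$ thus satisfies $|W|=\Oh(|T|)$.

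Finally, consider any $i_a$; note that $i_a\geq j_0$. If $i_a$ is at least the last level of $W$, then it exceeds that level by at most $3$. Otherwise, $j_r\leq i_a<j_{r+1}$ for some $r$. If $i_a\geq j_r+4$, then $K_a$ contains $J_r$, which implies $i_a\geq j_r'$. In all cases $i_a$ is within $6k+3$ of a level of $W$. So for a sufficiently large $\lambda=\Oh(1)$, the sets forming $A$ and $B$ are clusters along $W$.
\end{proof}

It remains to construct the weighting. This is where the exponent $2t$ arises.

\begin{proof}[Proof of \cref{lem:weights}]
Fix $x\in\R^D$ for the next two claims. A ball $b\in\Ff$ \emph{spans} the interval $(\alpha,\beta)$ if $\dist(x,b)\leq2^\alpha$ and $\ell(b)\geq\beta$. For a positive integer $\tau$, a level $j$ is \emph{$\tau$-open} if fewer than $2t$ balls span $(j-\tau,j+\tau)$.

\begin{claim}\label{cl:open}
Suppose some $b_0\in\Ff$ has its center within $2^j$ of $x$ and has radius between $2^{j-h}$ and $2^j$. Then $j$ is $\tau$-open for some $\tau=h+\Oh(1)$ that depends only on $h$, $D$, and $t$.
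\end{claim}
\begin{claimproof}
By translating and scaling, assume $x=0$ and $j=0$. Put $R\coloneqq2^\tau$, and suppose that $2t$ balls have radius at least $R$ and distance at most $1/R$ from $0$. They all differ from $b_0$. Let $b$ be one of them and let $y$ be its point closest to $0$. For a suitable unit vector $n_b$, the ball of radius $R/2$ centered at $y+\frac R2n_b$ is contained in $b$. So $q$ is an interior point of $b$ whenever $|q-y|^2<R\langle q-y,n_b\rangle$. For $|q|\leq2$, this holds as soon as $\langle q,n_b\rangle>10/R$.

Each slab $\{q\colon|\langle q,n_b\rangle|\leq10/R\}$ covers an $\Oh(2^h/R)$ fraction of the volume of $b_0$. So for $\tau=h+\Oh(1)$, some interior point $q$ of $b_0$ avoids all $2t$ slabs. Each of the $2t+1$ balls then has $q$ or $-q$ in its interior. This contradicts $t$-thinness.
\end{claimproof}

\begin{claim}\label{cl:reach}
For all $i\in\Z$ and $d\geq1$, only $\Oh(\tau d^{2t})$ levels are $\tau$-open and reachable from $i$ by a walk of length at most $d$ in $\Gamma_x$.
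\end{claim}
\begin{claimproof}
Let $Z$ be the set of these levels. We prove the following by downward induction on $m=2t,\dots,0$: if $i-1\leq\alpha<\beta$ are integers and at least $m$ balls span $(\alpha,\beta)$, then $|Z\cap(\alpha,\beta)|=\Oh(\tau d^{2t-m})$. The claim is the case where $m=0$, $\alpha=i-1$, and $\beta$ is large. For $m=2t$, no level in $[\alpha+\tau,\beta-\tau]$ is $\tau$-open, so the bound holds.

Let $m<2t$. The first level $e$ of $(\alpha,\beta)$ visited by a walk from $i$ is either $\alpha+1$ or the level of a ball $b$ with $\dist(x,b)\leq2^\alpha$ and $\ell(b)>\alpha$. By \cref{lem:volume}, there are $\Oh(1)$ choices for $e$. For an integer $j\in(\alpha,\beta)$, let $f(j)$ be the largest level below $\beta$ that equals $j$ or is an out-neighbor of $j$. The function $f$ is nondecreasing, because an arc $j\to j''$ yields an arc $j'\to j''$ whenever $j\leq j'<j''$. Put $e_s\coloneqq f^s(e)$. Every level below $\beta$ that is reachable from $e$ in at most $d$ steps then lies in $[e_0,e_d]$.

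If $(e_s,e_{s+1})$ contains an integer, then it is spanned by a ball of level $e_{s+1}<\beta$. This ball differs from the $m$ balls spanning $(\alpha,\beta)$, so at least $m+1$ balls span $(e_s,e_{s+1})$. By induction,
\[|Z\cap[e_0,e_d]|\leq d+1+d\cdot\Oh(\tau d^{2t-m-1}).\]
Summing over the choices of $e$ completes the step.
\end{claimproof}

For integers $d\geq1$ and $h\geq0$, say that a vertex $u$ is \emph{$(d,h)$-visible} from $v$ if $\Gamma_{c(v)}$ has a walk of length at most $d+h$ from $\ell(v)$ to a level $j$ such that
\[|c(u)-c(v)|\leq2^j\qquad\textrm{and}\qquad j-h\leq\ell(u)\leq j.\]
By \cref{cl:open} applied to $b(u)$, such a level $j$ is $(h+\Oh(1))$-open for $x=c(v)$. By \cref{cl:reach}, there are $\Oh((h+1)(d+h)^{2t})=\Oh(2^hd^{2t})$ choices for $j$. By \cref{lem:volume}, each accounts for $\Oh(2^{Dh})$ vertices. Hence
\begin{equation}\label{eq:visible}
\textrm{only }\Oh(2^{(D+1)h}d^{2t})\textrm{ vertices are $(d,h)$-visible from }v.
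\end{equation}

Order $V(G)$ by nonincreasing level. Within each level, order the vertices so that those with centers in any given dyadic cube are consecutive. This is possible because dyadic cubes are nested or disjoint. Put $g(1)\coloneqq1$, and $g(d)\coloneqq1/(dL^{2t-1})$ for $2\leq d\leq L$. For $u\prec v$, define
\[\mu(v,u)\coloneqq\epsilon\cdot\max\left\{2^{-(D+2)h}g(d)\ \colon\ d\leq L\textrm{ and $u$ is $(d,h)$-visible from }v\right\},\]
where the maximum of the empty set is $0$. Grouping the values of $d$ into ranges $2^a<d\leq2^{a+1}$, we get from \eqref{eq:visible} that
\[\sum_{u\prec v}\mu(v,u)\leq\epsilon\sum_{h\geq0}\Oh(2^{-h})\cdot\left(1+\sum_{1\leq2^a\leq L}\frac{2^{a(2t-1)}}{L^{2t-1}}\right)=\Oh(\epsilon).\]
So $\mu$ is a weighting for a suitable constant $\epsilon>0$ independent of $L$.

Now let $X=\{x_1\prec\dots\prec x_s\}$ be a disjoint union of $m+1$ clusters along a walk $W$ in $\Gamma_z$.

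\begin{claim}\label{cl:cost}
There are pairs $(d_a,h_a)$ for $1\leq a<s$ such that $x_a$ is $(d_a,h_a)$-visible from $x_{a+1}$, at most $m$ of the numbers $d_a$ exceed $1$, and
\[\sum_ah_a=\Oh(s)\qquad\textrm{and}\qquad\sum_a(d_a-1)\leq2|W|.\]
\end{claim}
\begin{claimproof}
For each level $\ell$ that occurs in $X$, let $X_\ell$ be the set of vertices of $X$ of level $\ell$, and let $i(\ell)$ be the largest scale of a cluster forming $X_\ell$. Then $i(\ell)-\ell\leq\lambda|X_\ell|$. For each $j$, all clusters of scale less than $j$ together contribute $\Oh(1)$ to $N_j(X_\ell)$, as their centers lie within $2^j$ of $z$. Therefore
\[\spr_{i(\ell)}(X_\ell)\leq\lambda|X_\ell|+\Oh(i(\ell)-\ell)=\Oh(|X_\ell|).\]

Consider first consecutive elements $u\prec v$ of $X_\ell$. Let $j\geq\ell$ be least with $|c(u)-c(v)|\leq2^j$; then $j\leq i(\ell)+1$. Unit arcs show that $u$ is $(1,j-\ell)$-visible from $v$. The two centers lie in different dyadic cubes of side $2^{j'}$ for at least $j-\ell-\Oh(1)$ values $j'\in[\ell,i(\ell)]$. By the choice of the order, each $j'$ separates fewer than $N_{j'}(X_\ell)$ consecutive pairs. So the values $j-\ell$ sum to $\Oh(|X_\ell|)+\spr_{i(\ell)}(X_\ell)=\Oh(|X_\ell|)$.

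There are at most $m$ other consecutive pairs $u\prec v$. Consider one, with $v\in X_\ell$, $u\in X_{\ell'}$, and $\ell<\ell'$. Let $\pi(\ell)$ be the first level of $W$ that is at least $\ell-\lambda$. As $W$ passes within $\lambda$ of $i(\ell)$, we have
\[\ell-\lambda\leq\pi(\ell)\leq i(\ell)+\lambda,\]
and likewise for $\ell'$. Put $i\coloneqq i(\ell)+\lambda$, so that $|c(v)-z|\leq2^i$.

Every arc $\alpha\to\beta$ of $\Gamma_z$ gives a walk of length at most $2$ from $\max(i,\alpha)+1$ to $\max(i,\beta)+1$ in $\Gamma_{c(v)}$. Indeed, if $\beta\leq\max(i,\alpha)+1$, then at most one unit arc is needed. Otherwise, $\beta=\ell(b)$ for a ball $b$ with $\dist(c(v),b)\leq2^i+2^\alpha\leq2^{\max(i,\alpha)+1}$. We then use the arc given by $b$, followed by a unit arc.

We can therefore walk in $\Gamma_{c(v)}$ as follows. Go from $\ell$ to $i+1$ by $\Oh(|X_\ell|)$ unit arcs. Then follow the part $W'$ of $W$ between $\pi(\ell)$ and $\pi(\ell')$, reaching $\max(i,\pi(\ell'))+1$ by at most $2|W'|$ arcs. Finally, go to $j\coloneqq\max(i,i(\ell')+\lambda)+1$ by $\Oh(|X_{\ell'}|)$ unit arcs. We have $|c(u)-c(v)|\leq2^j$ and $0\leq j-\ell'\leq\Oh(|X_\ell|+|X_{\ell'}|)$. So $u$ is $(1+2|W'|,\Oh(|X_\ell|+|X_{\ell'}|))$-visible from $v$.

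Since $\pi$ is nondecreasing, the walks $W'$ for different pairs share no arcs. Each set $X_\ell$ is involved in at most two such pairs, and the claim follows.
\end{claimproof}

A vertex that is $(d,h)$-visible is also $(1,h+d-1)$-visible, so \cref{cl:cost} implies (a). For (b), note that $d_a\leq L$ for all $a$. Take the values $d_a$ that exceed $1$ and pad them with ones to a list $d_1',\dots,d_m'$. Its sum is at most $2|W|+m\leq2L$. By the inequality of arithmetic and geometric means,
\[\mu(X)\geq2^{-\Oh(s)}\prod_{a=1}^m\frac{1}{d_a'L^{2t-1}}\geq2^{-\Oh(s)}\left(\frac{m}{2L^{2t}}\right)^m.\qedhere\]
\end{proof}

\section{Asymptotics of \texorpdfstring{$\chi_p$}{chi p}}

We now prove the lower bounds and deduce the results stated in the introduction. All lower bounds come from one kind of structure.

Let $F$ be a rooted forest on a subset of $V(G)$ that has $N$ roots, placed at depth $1$. Suppose that every node at depth less than $n$ has $N$ children and that the nodes at depth $n$ are leaves. For $i<j$, depth $j$ is \emph{linked} to depth $i$ if every node at depth $j$ is adjacent in $G$ to its ancestor at depth $i$. We call $F$ an \emph{$(n,s,N)$-tower} if for all $1\leq i<j\leq n$ there is a sequence $i=i_0<\dots<i_r=j$ with $r\leq s$ in which each depth is linked to the preceding one.

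\begin{lemma}\label{lem:tower}
If $G$ has an $(n,p,N)$-tower with $N>n^n$, then $\chi_p(G)\geq n$.
\end{lemma}
\begin{proof}
Consider a coloring with fewer than $n$ colors. Every node of the tower is the root of a complete binary subtree that reaches depth $n$ and on which the color depends only on the depth. This follows by bottom-up induction, since among $N$ children two yield the same sequence of colors. Take such a subtree at a root. Two depths $i<j$ have the same color in it; let $i_0,\dots,i_r$ be a sequence joining them. Choose one node at depth $i_0$, and below each chosen node at depth $i_a$ choose two descendants at depth $i_{a+1}$. The chosen nodes span a complete binary tree with $r+1$ levels in $G$. It has treedepth $r+1$ but receives at most $r\leq p$ colors, so the coloring is not a $p$-treedepth coloring.
\end{proof}

\begin{lemma}\label{lem:tw}
The class of graphs of treewidth at most $s$ has $\chi_p=\Omega(p^s)$.
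\end{lemma}
\begin{proof}
For positive integers $m$ and $N$, we construct a graph $G_s$ of treewidth at most $s$ that is spanned by an $(m^s,sm,N)$-tower. Let $G_0$ consist of $N$ isolated vertices. To obtain $G_{s+1}$, start with $G_s$ and repeat the following $m-1$ times: for each current leaf $v$, add a copy of $G_s$, make its roots the children of $v$, and join $v$ to all its vertices. Every block of $G_{s+1}$ has treewidth at most $s+1$. From any depth we reach the last depth of its copy in at most $sm$ links, and from there any later depth in at most $m$ links. For $s\geq1$, apply \cref{lem:tower} with $m=\lfloor p/s\rfloor$.
\end{proof}

For balls, each unit of thinness and each extra dimension together contribute a factor of $m^2$. Call a ball of a family \emph{exposed} if some point of its boundary lies in no other ball.

\begin{lemma}\label{lem:balls}
For all positive integers $t$ and $m$, there is $n\geq m^{2t}$ such that the following holds for every $N$. Some $t$-thin family in $\R^{t+1}$ forms an $(n,4tm,N)$-tower in its intersection graph, and all leaves of this tower are exposed.
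\end{lemma}
\begin{proof}
We construct a family $\Ff_{t+1}$ in $\R^{t+2}$ from $\Ff_t$, starting with the empty family $\Ff_0$ and $n_0=0$. The new family consists of \emph{outer} balls and of copies of $\Ff_t$, and it is built from the roots down. Each outer ball $b$ has a \emph{hub}, which is a ball externally tangent to $b$ at a point $o(b)$. Until $b$ receives children, $o(b)$ lies in no third ball. We use two operations.

The first operation \emph{starts a phase} at a ball $a$ that has a boundary point lying in no other ball. Near this point we place $N$ tiny disjoint outer balls, externally tangent to $a$ and meeting no other ball. They are the children of $a$, and $a$ is their hub. This can be done at any childless outer ball $a$, because its boundary points that are close to $o(a)$ and different from it lie in no other ball.

The second operation \emph{performs a round} at a childless outer ball $b$ with hub $a$. Take $o(b)$ as the origin, and let $H\cong\R^{t+1}$ be the common tangent hyperplane of $a$ and $b$. For $y\in H\setminus\{0\}$ near the origin, the line through $y$ perpendicular to $H$ has a segment of length $\Oh(|y|^2)$ between $a$ and $b$. Exactly one point of this segment is equidistant from $a$ and $b$. It is the center of a ball $c_y$ that is externally tangent to both, depends continuously on $y$, and lies within $\Oh(|y|^2)$ of $y$. If $t=0$, we choose $N$ distinct nonzero points $q\in H$ and let the children of $b$ be the balls $c_{\epsilon q}$, for a small $\epsilon>0$.

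Suppose $t\geq1$. Place $\Ff_t$ in $H$ away from the origin, and regard its members as balls of $\R^{t+2}$ with the same centers and radii. They remain $t$-thin, since a ball centered on $H$ that has a point in its interior also has the projection of that point in its interior. On the boundary of each leaf $u$, choose $N$ distinct points $q\in H$ that lie in no other ball of $\Ff_t$. This is possible because $u$ is exposed and $H$ has dimension at least $2$. Now scale this copy by a small $\epsilon>0$, and make its roots the children of $b$. Its balls have radius $\Theta(\epsilon)$, while the gap between $a$ and $b$ at their centers is $\Oh(\epsilon^2)$. So all of them meet $b$.

For each leaf $u$ and each of its points $q$, move $y$ along the normal to $u$ at $\epsilon q$, from distance $\epsilon^{3/2}$ inside $u$ to distance $\epsilon^{3/2}$ outside. At first $c_y$ is contained in $u$, and at the end it is disjoint from $u$. So some $c_y$ is externally tangent to $u$, and we make it a child of $u$. It lies within $\Oh(\epsilon^{3/2})$ of $\epsilon q$, so it meets no ball other than $u$, $a$, and $b$. Seen from its center, the center of $u$ lies in a direction nearly parallel to $H$, and the center of $a$ in a direction nearly perpendicular to $H$. Hence its point of tangency with $a$ does not lie in $u$, and clearly it does not lie in $b$.

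In both cases, the new balls $c_y$ are outer balls with hub $a$. For small $\epsilon$, everything added in the round is so close to $o(b)$ that it meets no earlier ball other than $a$ and $b$.

We start a phase at an auxiliary ball, which is deleted at the end. Along every branch we perform $m$ rounds, then start a new phase at the last outer ball, and so on, until $m$ phases of $m$ rounds are complete. The resulting forest has depth
\[n_{t+1}=m\bigl(1+m(n_t+1)\bigr)\geq m^2(n_t+1)\geq m^{2t+2},\]
and its leaves are outer balls, hence exposed. The outer balls have disjoint interiors and distinct copies of $\Ff_t$ are disjoint, so $\Ff_{t+1}$ is $(t+1)$-thin.

Finally, consider depths $i<j$. If they belong to the same copy of $\Ff_t$, then $4tm$ links suffice. Otherwise, at most $4tm+1$ links lead from $i$ to the first outer depth that is at least $i$. Consecutive outer balls on a branch are adjacent, and every outer ball is adjacent to its hub, which is the last outer ball of the preceding phase. So at most $2m$ further links lead to the last outer depth that is at most $j$, and at most one more leads to $j$. The total is at most $4tm+2m+2\leq4(t+1)m$.
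\end{proof}

We are ready to prove the main results, which we restate.

\mainBalls*
\begin{proof}
The upper bound is a special case of \cref{thm:minors}. For the lower bound, apply \cref{lem:tower,lem:balls} with $m=\lfloor p/4t\rfloor$. A family in $\R^{t+1}$ can be moved to any higher dimension by keeping its centers and radii, which changes neither its thinness nor its intersection graph.
\end{proof}

\mainTrans*
\begin{proof}
By \cref{thm:balls,thm:be}, the class $\Bb_{D,t}$ has bounded expansion. So by \cref{thm:ggjpt}, we have $\Dd\subseteq\Minors^k_k(\Bb_{D,t}^\circ)$ for some $k$. Given $G\in\Dd$ with a $k$-model $\eta$, let $X$ be the set of vertices $v$ such that $\eta(v)$ contains the added vertex. Then $|X|\leq k$ and $G-X\in\Minors^k_k(\Bb_{D,t})$. Color $G-X$ using \cref{thm:minors}, and give each vertex of $X$ a new color of its own. Each new color increases the treedepth by at most $1$, so this is a $p$-treedepth coloring.
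\end{proof}

\mainKPlanar*
\begin{proof}
Take a $k$-planar drawing of $G$ in which no three edges cross at one point. Replace each crossing by a vertex to obtain a planar graph. Orient $G$ arbitrarily, and let $\eta(v)$ consist of $v$ and all crossings on the edges leaving $v$. This is a $(k+1)$-model of $G$ in a planar graph, that is, in a member of $\Bb_{2,1}$. So \cref{thm:minors} gives the upper bound. The lower bound follows from \cref{thm:balls}, as $\Bb_{2,1}\subseteq\mathscr{P}_k$.
\end{proof}

\mainHier*
\begin{proof}
Both classes have bounded expansion, so they are weakly sparse. By \cref{thm:balls} and \cref{lem:tw}, they have $\chi_p=\Omega(p^{2t+2})$ and $\chi_p=\Omega(p^{2t+1})$, respectively. By \cref{thm:trans}, neither is transducible from $\Bb_{D,t}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DFMS21} M.~D\k{e}bski, S.~Felsner, P.~Micek, and F.~Schr\"oder. Improved bounds for centered colorings. \emph{Advances in Combinatorics}, 2021:8, 2021.

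\bibitem{DJPPP20} L.~Dubois, G.~Joret, G.~Perarnau, M.~Pilipczuk, and F.~Pitois. Two lower bounds for $p$-centered colorings. \emph{Discrete Math. Theor. Comput. Sci.}, 22(4), 2020.

\bibitem{DMW23} V.~Dujmovi\'c, P.~Morin, and D.~R.~Wood. Graph product structure for non-minor-closed classes. \emph{J. Combin. Theory Ser. B}, 162:34--67, 2023.

\bibitem{DPUY22} Z.~Dvo\v{r}\'ak, J.~Pek\'arek, T.~Ueckerdt, and Y.~Yuditsky. Weak coloring numbers of intersection graphs. In \emph{Proc. SoCG}, 2022. arXiv:2103.17094.

\bibitem{ES73} P.~Erd\H{o}s and J.~L.~Selfridge. On a combinatorial game. \emph{J. Combin. Theory Ser. A}, 14:298--301, 1973.

\bibitem{GGJPT25} J.~Gajarsk\'y, J.~G{\l}adkowski, J.~Jedelsk\'y, M.~Pilipczuk, and S.~Toru\'nczyk. First-order transducibility among classes of sparse graphs. arXiv:2505.15655, 2025.

\bibitem{GKRSS18} M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz, and K.~Stavropoulos. Coloring and covering nowhere dense graphs. \emph{SIAM J. Discrete Math.}, 32(4):2467--2481, 2018.

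\bibitem{HLMR26} J.~Hodor, H.~La, P.~Micek, and C.~Rambaud. Centered colorings and weak coloring numbers in minor-closed graph classes. arXiv:2603.13097, 2026.

\bibitem{Koebe36} P.~Koebe. Kontaktprobleme der konformen Abbildung. \emph{Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl.}, 88:141--164, 1936.

\bibitem{MU26} P.~Micek and T.~Ueckerdt. Strong coloring numbers of grids. arXiv:2610.21506, 2026.

\bibitem{MTTV97} G.~L.~Miller, S.-H.~Teng, W.~Thurston, and S.~A.~Vavasis. Separators for sphere-packings and nearest neighbor graphs. \emph{J. ACM}, 44(1):1--29, 1997.

\bibitem{NPW23} J.~Nederlof, M.~Pilipczuk, and K.~W\k{e}grzycki. Bounding generalized coloring numbers of planar graphs using coin models. arXiv:2201.09340, 2022.

\bibitem{NO06} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. Tree-depth, subgraph coloring and homomorphism bounds. \emph{European J. Combin.}, 27(6):1022--1041, 2006.

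\bibitem{NO08} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. Grad and classes with bounded expansion I. Decompositions. \emph{European J. Combin.}, 29(3):760--776, 2008.

\bibitem{PS21} M.~Pilipczuk and S.~Siebertz. Polynomial bounds for centered colorings on proper minor-closed graph classes. \emph{J. Combin. Theory Ser. B}, 151:111--147, 2021.

\bibitem{Zhu09} X.~Zhu. Colouring graphs with bounded generalized colouring number. \emph{Discrete Math.}, 309(18):5562--5568, 2009.

\end{thebibliography}
\end{document}
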